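\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\newtheorem{genass}[lem]{General Assumption}
\newtheorem{ex}[lem]{Example}

\newcommand{\ol}{\overline}
\newcommand{\cpt}{\hookrightarrow}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\rt}{\reals^{3}}
\newcommand{\om}{\Omega}
\newcommand{\ga}{\Gamma}
\newcommand{\gat}{\Gamma_{t}}
\newcommand{\gan}{\Gamma_{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\Lt}{\mathsf{L}^{2}}
\newcommand{\Lts}{\mathsf{L}^{2}_{\bbS}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\Hc}{\mathring{\mathsf{H}}}
\newcommand{\Cc}{\mathring{\mathsf{C}}^{\infty}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\A}{\mathrm{A}}
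\newcommand{\B}{\mathrm{B}}
\newcommand{\Pot}{\mathrm{P}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\scp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\spn}{spn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\symna}{sym\nabla}
\DeclareMathOperator{\inc}{RotRot^{\top}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[The Elasticity Complex beyond Lipschitz Domains]
{The Elasticity Complex:\\ Compact Embeddings beyond Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The two compact embeddings of the three-dimensional elasticity complex are known for strong Lipschitz domains.
We show that the first one holds on every bounded domain with continuous boundary.
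On such a domain the second one holds if and only if the displacements with square-integrable strain
embed compactly into $\Lt$. A modulus of continuity $\omega$ of the boundary guarantees this
if and only if $\omega(t)=o(\sqrt{t})$.
The higher order embeddings hold on every bounded open set.
We also treat mixed boundary conditions and bi-Lipschitz charts, which covers weak Lipschitz domains.
The proofs use no regular decompositions. They combine a Maxwell compactness theorem
for continuous boundaries with a passage from the de Rham complex to the elasticity complex
that is valid on arbitrary bounded domains.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We study the elasticity complex
\begin{equation*}
\Lt(\om)\xrightarrow{\ \symna\ }\Lts(\om)\xrightarrow{\ \inc\ }\Lts(\om)\xrightarrow{\ \Div\ }\Lt(\om)
\end{equation*}
on a bounded domain $\om\subset\rt$ with boundary $\ga$.
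The subscript $\bbS$ marks symmetric tensor fields, $\Rot$ and $\Div$ act on rows,
and $\inc M=\Rot\big((\Rot M)^{\top}\big)$.
The Hilbert space theory of this complex rests on the embeddings
\begin{align}
\label{emb1}
\Hc_{\bbS}(\inc,\om)\cap\sfH_{\bbS}(\Div,\om)&\cpt\Lts(\om),\\
\label{emb2}
\Hc_{\bbS}(\Div,\om)\cap\sfH_{\bbS}(\inc,\om)&\cpt\Lts(\om),
\end{align}
where a circle denotes the closure of the compactly supported smooth fields in the graph norm.
Pauly and Zulehner \cite[Theorem 4.11]{PZ} proved that these embeddings, and their analogues of higher Sobolev order,
are compact on strong Lipschitz domains.
Pauly and Schomburg \cite{PS2} extended this to mixed boundary conditions, again on strong Lipschitz domains.

We determine how far the Lipschitz condition can be relaxed. The answer involves the embedding
\begin{equation}
\label{emb3}
\sfH(\symna,\om):=\big\{u\in\Lt(\om):\symna u\in\Lts(\om)\big\}\cpt\Lt(\om).
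\end{equation}
Our main results, Theorems \ref{theo:mixed}, \ref{theo:full}, and \ref{theo:higher}, are as follows.
\begin{itemize}
\item
If $\ga$ is locally the graph of a \emph{continuous} function, then \eqref{emb1} is compact,
and \eqref{emb2} is compact if and only if \eqref{emb3} is.
\item
The embedding \eqref{emb2} is compact for all domains whose boundary has a given modulus of continuity $\omega$
if and only if $\omega(t)=o(\sqrt t)$ as $t\to0$.
In particular, it is compact for all $\mathsf{C}^{0,\beta}$ domains if and only if $\beta>1/2$.
\item
The embeddings of Sobolev order $m\geq1$ are compact on \emph{every} bounded open set.
\item
The sufficient conditions carry over to mixed boundary conditions and bi-Lipschitz charts.
In particular, the complex is compact on weak Lipschitz domains with weak Lipschitz interface.
\end{itemize}
Some hypothesis on $\ga$ is needed for \eqref{emb1}: it can fail when $\ol\om$ is homeomorphic
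to a closed ball, see Example \ref{ex:hooks}.

The corresponding property of the de Rham complex is the compactness of
$$\Hc(\rot,\om)\cap\sfH(\dv,\om)\cpt\Lt(\om).$$
It goes back to Weck \cite{Weck74}, Weber \cite{Weber}, and, for weak Lipschitz domains, Picard \cite{Picard};
see \cite{LSW} for a recent proof.
Certain cusps and other irregular domains were treated by Witsch \cite{Witsch} and by Picard, Weck, and Witsch \cite{PWW}.
Mixed boundary conditions are due to Jochmann \cite{Jochmann} and, for weak Lipschitz domains,
to Bauer, Pauly, and Schomburg \cite{BPS}.
Our first step, Theorem \ref{theo:maxwell}, extends this embedding with mixed boundary conditions
to bi-Lipschitz images of continuous graphs. We have not found it in the literature in this generality.

The second step, Theorem \ref{theo:transfer}, needs no regularity of $\om$.
It says that Maxwell compactness alone makes the reduced inverse of $\inc$ compact.
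What remains to be checked concerns only the displacements.

\begin{rem}[Relation to earlier work]
The formula for the potential of $\inc$ in Theorem \ref{theo:transfer} is the one of \cite[Theorem 4.2]{PZ}.
It reflects the Bernstein--Gelfand--Gelfand construction, which Arnold and Hu \cite{AH} used for another proof
of \eqref{emb1} and \eqref{emb2} on Lipschitz domains.
Those proofs and that of \cite{PS2} start from de Rham potentials that gain a full derivative.
We insert the orthogonal $\Lt$ potentials instead. A change of method is necessary,
because the regular decomposition of $\sfH_{\bbS}(\inc,\om)$ is false on cusps, see Remark \ref{rem:cusp}.

For \eqref{emb3} itself the exponent $1/2$ is not new. Weck \cite{Weck94} proved compactness for cusps of order less than two,
and weighted Korn inequalities on H\"older domains are due to Acosta, Dur\'an, and Lombardi \cite{ADL}.
We include a proof for the condition $o(\sqrt t)$ and bi-Lipschitz charts,
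based on the harmonic splitting of Kondratiev and Oleinik \cite{KO}.
\end{rem}

Section \ref{sec:not} fixes the domains and operators, and Section \ref{sec:derham} treats the de Rham complex.
Section \ref{sec:ela} contains the results on the elasticity complex and the examples showing their sharpness.
The algebraic identities are listed in Appendix \ref{app}.

\section{Notations and Preliminaries}
\label{sec:not}

We use the same symbols for spaces of scalar, vector, and tensor fields, and $\Cc$ stands for smooth fields with compact support.
Without a subscript, $\norm{\cdot}$ and $\scp{\cdot}{\cdot}$ refer to $\Lt(\om)$.
The letter $c$ denotes positive constants that may change from line to line.
We write $y=(y',y_{3})$ for points of $\rt$, $\nabla u$ for the Jacobian of a vector field,
and $\spn a$ for the skew matrix with $(\spn a)b=a\times b$. For $E\in\reals^{3\times3}$ we put
\begin{equation}
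\label{Xi}
\Xi E:=E^{\top}-(\tr E)I,\qquad\text{so that}\qquad|\Xi E|^{2}=|E|^{2}+(\tr E)^{2}\leq4|E|^{2}.
\end{equation}

\subsection{Domains}

\begin{genass}
$\om\subset\rt$ is bounded, open, and connected, with boundary $\ga$.
The set $\gat\subset\ga$ is relatively open; $\gat=\emptyset$ and $\gat=\ga$ are allowed.
We put $\gan:=\ga\setminus\ol{\gat}$ and $U:=\rt\setminus\ol{\gat}$.
\end{genass}

Regularity is assumed only where stated. Let $Q:=(-1,1)^{3}$ and $Q':=(-1,1)^{2}$.

\begin{defi}[Charts]
A chart at $x_{0}\in\ga$ consists of a bi-Lipschitz map $\Psi$ from $Q$ onto an open set, with $\Psi(0)=x_{0}$,
and a continuous function $f:\ol{Q'}\to(-1/2,1/2)$ such that
$$\Psi^{-1}(\om)=G:=\{y\in Q:y_{3}>f(y')\}.$$
The chart is adapted if $\Psi^{-1}(\gat)$ is the graph of $f$ over a set $\Sigma$
which is either $\emptyset$, or $Q'$, or $Q'\cap\{y_{2}>0\}$.
\end{defi}

\begin{defi}[Classes of domains]
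\mbox{}
\begin{itemize}
\item[\bf(i)]
$(\om,\gat)$ is admissible if there is an adapted chart at every point of $\ga$.
\item[\bf(ii)]
$x_{0}\in\ga$ is subcritical if there is a chart at $x_{0}$, not necessarily adapted,
in which the modulus of continuity $\omega_{f}$ of $f$ satisfies $\omega_{f}(t)=o(\sqrt t)$ as $t\to0$.
\item[\bf(iii)]
$\ga$ is continuous if there is a chart with affine $\Psi$ at every point of $\ga$.
It has modulus $\omega$ if these charts can be chosen with $\omega_{f}\leq c\,\omega$.
Here $\omega:[0,\infty)\to[0,\infty)$ is continuous, nondecreasing, concave, and vanishes only at $0$.
\end{itemize}
\end{defi}

The weak Lipschitz domains with weak Lipschitz interface of \cite{BPS} are the admissible pairs with $f=0$ in all charts.
They include the strong Lipschitz pairs of \cite{PS2}. If $\ga$ is continuous, then $(\om,\ga)$ and $(\om,\emptyset)$ are admissible.

Let $(\om,\gat)$ be admissible. Covering $\ga$ by finitely many charts, we see that $\ga$ is a null set
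and that $\rt\setminus\ol\om$ has finitely many components.
Moreover, $\ol{\gat}$ is empty or a compact topological surface, possibly with boundary.
It is thus locally contractible with finitely generated cohomology,
and Alexander duality \cite[Section 3.3]{Hatcher} gives
\begin{equation}
\label{betti}
b:=\dim H^{1}(U;\reals)<\infty.
\end{equation}

\subsection{FA-ToolBox}

Let $\A:D(\A)\subset\sfH_{0}\to\sfH_{1}$ be a densely defined closed operator between Hilbert spaces,
with kernel $N(\A)$ and range $R(\A)$. Domains carry the graph norm.
The reduced operator $\A_{\bot}$ is the restriction of $\A$ to $D(\A)\cap N(\A)^{\bot}$.
We say that $\A$ has the \emph{selection property} if $D(\A_{\bot})\cpt\sfH_{0}$ is compact.
The next lemma is taken from \cite[Sections 2.1 and 2.2]{PS1}.

\begin{lem}[Compactness criteria]
\label{lem:fa}
\mbox{}
\begin{itemize}
\item[\bf(i)]
$\A$ has the selection property if and only if $\A^{*}$ has it, and if and only if
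$R(\A)$ is closed and $\A_{\bot}^{-1}:R(\A)\to\sfH_{0}$ is compact.
In this case $\A_{\bot}^{-1}$ and $(\A^{*})_{\bot}^{-1}$ have the same norm, which we call $c_{\A}$.
\item[\bf(ii)]
Let $\A_{0}:D(\A_{0})\subset\sfH_{0}\to\sfH_{1}$ and $\A_{1}:D(\A_{1})\subset\sfH_{1}\to\sfH_{2}$
be densely defined and closed, with $R(\A_{0})\subset N(\A_{1})$. Put $\mathcal{N}:=N(\A_{1})\cap N(\A_{0}^{*})$. Then
$$N(\A_{1})=\ol{R(\A_{0})}\oplus\mathcal{N},\qquad N(\A_{0}^{*})=\mathcal{N}\oplus\ol{R(\A_{1}^{*})}.$$
The embedding $D(\A_{1})\cap D(\A_{0}^{*})\cpt\sfH_{1}$ is compact if and only if
$\A_{0}$ and $\A_{1}$ have the selection property and $\dim\mathcal{N}<\infty$.
\end{itemize}
\end{lem}

\subsection{Operators and Complexes}

A \emph{test field} is the restriction to $\om$ of a field in $\Cc(U)$. Let
$$\B_{0}:=\nabla_{\gat},\qquad\B_{1}:=\rot_{\gat},\qquad
\A_{0}:=\symna_{\gat},\qquad\A_{1}:=\mathrm{RotRot}^{\top}_{\bbS,\gat},\qquad\A_{2}:=\Div_{\bbS,\gat}$$
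be the closures in $\Lt$ of the respective operators on test fields, the tensor fields being symmetric.
Then $(\B_{0},\B_{1})$ and $(\A_{0},\A_{1},\A_{2})$ are Hilbert complexes.
The adjoints $\B_{0}^{*},\B_{1}^{*},\A_{0}^{*},\A_{1}^{*},\A_{2}^{*}$ act as
$-\dv$, $\rot$, $-\Div$, $\inc$, $-\symna$.
If $L$ is one of these expressions, the domain of the adjoint consists of those $v\in\Lt(\om)$,
resp.\ $v\in\Lts(\om)$, with
$$Lv\in\Lt(\om)\qquad\text{and}\qquad L\widetilde v=\widetilde{Lv}\quad\text{as distributions in }U,$$
where the tilde is extension by zero. This is the weak form of the boundary condition on $\gan$.
We shall discuss the five embeddings
\begin{align}
D(\B_{1})\cap D(\B_{0}^{*})&\cpt\Lt(\om),\tag{M}\label{M}\\
D(\A_{1})\cap D(\A_{0}^{*})&\cpt\Lts(\om),\tag{E1}\label{E1}\\
D(\A_{2})\cap D(\A_{1}^{*})&\cpt\Lts(\om),\tag{E2}\label{E2}\\
D(\A_{0})&\cpt\Lt(\om),\tag{K1}\label{K1}\\
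D(\A_{2}^{*})&\cpt\Lt(\om).\tag{K2}\label{K2}
\end{align}
For $\gat=\ga$ the embeddings \eqref{E1}, \eqref{E2}, \eqref{K2} are \eqref{emb1}, \eqref{emb2}, \eqref{emb3}.

Two standard facts will be used. Korn's first inequality $\norm{\nabla u}^{2}\leq2\norm{\symna u}^{2}$ holds on $\Hc^{1}(\om)$.
A distribution $u$ with $\symna u\in\Lt_{\mathrm{loc}}$ lies in $\sfH^{1}_{\mathrm{loc}}$,
by Lemma \ref{lem:formulas} (iii) and interior regularity for the Laplacian.

\section{The De Rham Complex}
\label{sec:derham}

Fix an adapted chart and let $F:=\Psi^{-1}(\ol{\gat})$. This is the graph of $f$ over $\ol\Sigma\cap Q'$.
For a field $g$ on $G$ put
$$(Jg)(y'):=\int_{f(y')}^{1}|g(y',t)|\,dt,\qquad
\norm{g}_{2,1}:=\norm{Jg}_{\Lt(Q')},\qquad
\norm{g}_{2,\infty}:=\Big\|\esssup_{f(\cdot)<t<1}|g(\cdot,t)|\Big\|_{\Lt(Q')}.$$
Then $\int_{G}|g||h|\leq\norm{g}_{2,1}\norm{h}_{2,\infty}$ and
$\norm{g}_{2,1}\leq\sqrt2\,\norm{g}_{\Lt(G)}\leq2\norm{g}_{2,\infty}$.
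The following decomposition gains no derivative. It gains integrability in the vertical direction, and this will suffice.

\begin{lem}[Vertical decomposition]
\label{lem:vertical}
Let $\zeta\in\Cc(Q)$. For every vector field $u\in\Cc(Q\setminus F)$ we can write $\zeta u=\nabla p+q$,
where $p$ and $q$ are supported in $\supp\zeta$, the function $p$ is Lipschitz and vanishes on $F$, and
$$\norm{p}_{2,\infty}\leq c\norm{u}_{2,1},\qquad
\norm{q}_{2,\infty}\leq c\big(\norm{u}_{2,1}+\norm{\rot u}_{2,1}\big)$$
with $c$ depending only on $\zeta$.
\end{lem}

\begin{proof}
Put $p_{0}(y):=-\int_{y_{3}}^{1}u_{3}(y',t)\,dt$ and $q_{0}:=u-\nabla p_{0}$.
The third component of $q_{0}$ vanishes, and for $j=1,2$ its $j$th component is
$\int_{y_{3}}^{1}(\partial_{j}u_{3}-\partial_{3}u_{j})(y',t)\,dt$. Hence
\begin{equation}
\label{pointwise}
|p_{0}(y)|\leq(Ju)(y'),\qquad|q_{0}(y)|\leq(J\rot u)(y')\qquad\text{for }y_{3}\geq f(y').
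\end{equation}
Let $w(y'):=p_{0}(y',f(y'))$. This function has compact support in $Q'$.
If $z'\in\ol\Sigma\cap Q'$, then $\partial_{3}p_{0}=u_{3}=0$ near $z:=(z',f(z'))\in F$.
Since $f$ is continuous, it follows that $w(y')=p_{0}(y',f(z'))$ for $y'$ near $z'$.
Thus $w$ is smooth near $z'$, and its gradient at $z'$ is the horizontal part of $\nabla p_{0}(z)=-q_{0}(z)$.
By \eqref{pointwise},
$$|w|\leq Ju,\qquad|\nabla w|\leq J\rot u\qquad\text{on }\ol\Sigma\cap Q'.$$
Define $\widehat w:=0$ if $\Sigma=\emptyset$, $\widehat w:=w$ if $\Sigma=Q'$,
and $\widehat w(y'):=w(y_{1},|y_{2}|)$ in the remaining case.
Then $\widehat w$ is Lipschitz, agrees with $w$ on $\ol\Sigma\cap Q'$, and satisfies
$$\norm{\widehat w}_{\Lt(Q')}\leq\sqrt2\,\norm{u}_{2,1},\qquad
\norm{\nabla\widehat w}_{\Lt(Q')}\leq\sqrt2\,\norm{\rot u}_{2,1}.$$
Regard $\widehat w$ as a function on $Q$ that does not depend on $y_{3}$. The fields
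$$p:=\zeta(p_{0}-\widehat w),\qquad q:=\zeta(q_{0}+\nabla\widehat w)-(p_{0}-\widehat w)\nabla\zeta$$
have the asserted properties.
\end{proof}

\begin{theo}[Compact embedding for the de Rham complex]
\label{theo:maxwell}
If $(\om,\gat)$ is admissible, then \eqref{M} is compact.
\end{theo}

\begin{proof}
Let $\mathsf{X}:=D(\B_{1})\cap D(\B_{0}^{*})$.
Fix an adapted chart, a function $0\leq\chi\in\Cc(\Psi(Q))$, and $\zeta\in\Cc(Q)$ with $\zeta=1$ on $\Psi^{-1}(\supp\chi)$. Put
$$S:=\supp\zeta,\qquad\nu(v):=\norm{1_{S}\,(v\circ\Psi)}_{2,1}.$$
We claim that
\begin{equation}
\label{key}
\int_{\om}\chi|v|^{2}\leq c\,\nu(v)\norm{v}_{\mathsf{X}}\qquad\text{for all }v\in\mathsf{X}.
\end{equation}
Recall that the pull-back $\Psi^{*}v:=(\nabla\Psi)^{\top}(v\circ\Psi)$ is an isomorphism between the
corresponding $\sfH(\rot)$ spaces and satisfies $\Psi^{*}\nabla\varphi=\nabla(\varphi\circ\Psi)$, see, e.g., \cite{Picard,BPS}.

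Let $v\in\mathsf{X}$ and $u\in\Cc(Q\setminus F)$, and take $p,q$ from Lemma \ref{lem:vertical}.
The zero extension of $p\circ\Psi^{-1}$ is Lipschitz, has compact support, and vanishes on $\ol{\gat}$.
By truncation and mollification it lies in $\Hc^{1}(U)$, so its restriction to $\om$ lies in $D(\B_{0})$. Therefore
\begin{align*}
\big|\scp{v}{(\Psi^{*})^{-1}(\zeta u)}\big|
&=\big|-\scp{\dv v}{p\circ\Psi^{-1}}+\scp{v}{(\Psi^{*})^{-1}q}\big|\\
&\leq c\norm{\dv v}\norm{u}_{2,1}+c\,\nu(v)\norm{u}_{\sfH(\rot,G)}.
\end{align*}
The first and the last expression are continuous in $u|_{G}$ for the norm of $\sfH(\rot,G)$.
The field $\Psi^{*}(\chi v)$ is a limit, in this norm, of fields in $\Cc(Q\setminus F)$.
To see this, approximate $v$ in $D(\B_{1})$ by $\phi\in\Cc(U)$ and mollify $\Psi^{*}(\chi\phi)$,
which lies in $\sfH(\rot,Q)$ and has compact support in $Q\setminus F$.
We may thus insert $u=\Psi^{*}(\chi v)$. Then $\zeta u=u$, $\norm{u}_{2,1}\leq c\,\nu(v)$,
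and $\norm{u}_{\sfH(\rot,G)}\leq c\norm{v}_{\mathsf{X}}$. This proves \eqref{key}.

Now let $v_{k}\rightharpoonup0$ in $\mathsf{X}$.
For compactly supported fields we have $\norm{\nabla v}^{2}=\norm{\rot v}^{2}+\norm{\dv v}^{2}$.
Cutting off and applying Rellich's theorem, we get $v_{k}\to0$ in $\Lt_{\mathrm{loc}}(\om)$.
For $\eps>0$ the set $K_{\eps}:=\Psi(S\cap\{y_{3}\geq f(y')+\eps\})$ is a compact subset of $\om$.
The Cauchy--Schwarz inequality on vertical segments gives
$$\nu(v_{k})\leq c\sqrt\eps\,\norm{v_{k}}+c\norm{v_{k}}_{\Lt(K_{\eps})}$$
with $c$ independent of $\eps$. Hence $\nu(v_{k})\to0$, and $\int_{\om}\chi|v_{k}|^{2}\to0$ by \eqref{key}.
Finitely many such functions $\chi$ have a positive sum on $\ga$, so $v_{k}\to0$ in $\Lt(\om)$.
\end{proof}

\section{The Elasticity Complex}
\label{sec:ela}

We first reduce \eqref{E1} and \eqref{E2} to statements about displacements and then prove those statements.
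The main theorems follow in Section \ref{ssec:main}, and the counterexamples in Section \ref{ssec:sharp}.

\subsection{Arbitrary Domains: Compact Potentials}

\begin{theo}[From the de Rham complex to the elasticity complex]
\label{theo:transfer}
Let $\om$ and $\gat$ be arbitrary, and suppose that \eqref{M} is compact.
Put $d:=\dim\big(N(\B_{1})\cap N(\B_{0}^{*})\big)$. Then:
\begin{itemize}
\item[\bf(i)]
$\A_{1}$ has the selection property. If $d=0$, then $c_{\A_{1}}\leq2c_{\B_{1}}^{2}$.
\item[\bf(ii)]
$\dim\big(N(\A_{1})\cap N(\A_{0}^{*})\big)\leq6d$.
\item[\bf(iii)]
\eqref{E1} is compact if and only if \eqref{K1} is compact.
\item[\bf(iv)]
\eqref{E2} is compact if and only if \eqref{K2} is compact and $\dim\big(N(\A_{2})\cap N(\A_{1}^{*})\big)<\infty$.
\end{itemize}
\end{theo}

\begin{proof}
By Lemma \ref{lem:fa}, $d$ is finite and $R(\B_{1}^{*})$ is closed.
Let $\pi$ be the orthogonal projection onto $N(\B_{1})\cap N(\B_{0}^{*})$.
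Let $\Pot$ be $(\B_{1}^{*})_{\bot}^{-1}$ on $R(\B_{1}^{*})$ and zero on its orthogonal complement.
Then $\Pot$ is a compact operator in $\Lt(\om)$ of norm $c_{\B_{1}}$.
We let $\pi$ and $\Pot$ act on the rows of tensor fields.
If a tensor field $T\in\Lt(\om)$ satisfies $\pi T=0$ and $\scp{T}{\nabla\phi}=0$ for all test vector fields $\phi$,
then its rows lie in $R(\B_{1}^{*})$. Consequently
\begin{equation}
\label{pot}
\scp{T}{\Phi}=\scp{\Pot T}{\Rot\Phi}\qquad\text{for all test tensor fields }\Phi.
\end{equation}
Consider the closed subspace
$$\mathsf{Z}:=\big\{T\in N(\A_{0}^{*}):\pi T=0,\ \pi\,\Xi\Pot T=0\big\},$$
which has codimension at most $6d$ in $N(\A_{0}^{*})$.
Let $T\in\mathsf{Z}$ and $E:=\Pot T$.
Since $T$ is symmetric, $\scp{T}{\nabla\phi}=\scp{T}{\symna\phi}=0$, so \eqref{pot} holds for $T$.
Taking $\Phi=\spn\phi$ and using Lemma \ref{lem:formulas} (i), we obtain
$$0=\scp{T}{\spn\phi}=\scp{E}{(\dv\phi)I-(\nabla\phi)^{\top}}=-\scp{\Xi E}{\nabla\phi}.$$
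Hence \eqref{pot} holds for $\Xi E$ as well.
Now let $\Phi$ be a symmetric test field. Then $(\Rot\Phi)^{\top}$ is a trace-free test field
and $\inc\Phi$ is symmetric, by Lemma \ref{lem:formulas} (ii). Therefore
$$\scp{T}{\Phi}=\scp{E}{\Rot\Phi}=\scp{\Xi E}{(\Rot\Phi)^{\top}}=\scp{\sym\Pot\,\Xi E}{\inc\Phi}.$$
This means that
\begin{equation}
\label{potential}
\sym\Pot\,\Xi\Pot T\in D(\A_{1}^{*}),\qquad\A_{1}^{*}\sym\Pot\,\Xi\Pot T=T\qquad\text{for all }T\in\mathsf{Z}.
\end{equation}
Thus $\mathsf{Z}\subset R(\A_{1}^{*})\subset N(\A_{0}^{*})$.
It follows that $R(\A_{1}^{*})$ is the sum of $\mathsf{Z}$ and a finite-dimensional space, so it is closed, and that (ii) holds.
On $\mathsf{Z}$ the operator $(\A_{1}^{*})_{\bot}^{-1}$ equals the compact operator $\sym\Pot\,\Xi\Pot$
followed by the orthogonal projection onto $N(\A_{1}^{*})^{\bot}$. Hence it is compact on all of $R(\A_{1}^{*})$.
If $d=0$, then $\mathsf{Z}=R(\A_{1}^{*})$, and \eqref{Xi} gives the bound. This proves (i).

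The kernels of $\A_{0}$ and $\A_{2}^{*}$ consist of rigid motions and are finite-dimensional.
So $\A_{0}$ has the selection property exactly when \eqref{K1} is compact,
and $\A_{2}$ has it exactly when \eqref{K2} is compact.
Now (iii) and (iv) follow from Lemma \ref{lem:fa} (ii).
\end{proof}

\subsection{Displacements with Square-Integrable Strain}

\begin{lem}[Subcritical points]
\label{lem:korn}
Every subcritical point $x_{0}\in\ga$ has a neighbourhood $W$ with the following properties.
\begin{itemize}
\item[\bf(i)]
If $u\in\sfH^{1}_{\mathrm{loc}}(\om)$ and $\symna u\in\Lts(\om)$, then $u\in\Lt(\om\cap W)$.
\item[\bf(ii)]
The restriction map $\sfH(\symna,\om)\to\Lt(\om\cap W)$ is compact.
\end{itemize}
\end{lem}

\begin{proof}
Let $u$ be as in (i), and put $e:=\symna u$ and $\rho:=\dist(\cdot,\ga)$.
By Lemma \ref{lem:formulas} (iii), $\norm{\Delta u}_{\sfH^{-1}(\om)}\leq c\norm{e}$.
Solving a Dirichlet problem, we write $u=w+h$ with $w\in\Hc^{1}(\om)$, $\norm{w}_{\sfH^{1}(\om)}\leq c\norm{e}$, and $h$ harmonic.
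The harmonic field $g:=\symna h$ satisfies $\norm{g}\leq c\norm{e}$ and
$$\rho(x)^{2}|\nabla g(x)|^{2}\leq c\,\rho(x)^{-3}\int_{B(x,\rho(x)/2)}|g|^{2}.$$
On this ball $\rho$ is comparable to $\rho(x)$, so integration over $x$ gives $\norm{\rho\nabla g}\leq c\norm{g}$.
By Lemma \ref{lem:formulas} (iii) again,
\begin{equation}
\label{hessian}
\norm{\rho\nabla^{2}h}\leq c\norm{e}.
\end{equation}

Take a chart at $x_{0}$ with $\omega_{f}(t)=o(\sqrt t)$.
For $x=\Psi(y)$ put $s(x):=y_{3}-f(y')$, and define
$$W:=\Psi\big\{y:y'\in\tfrac12Q',\ |y_{3}-f(y')|<\tfrac14\big\},\qquad
L_{\eps}:=\{x\in W:0<s(x)<\eps\}.$$
Then $\om\cap W=L_{1/4}$, and $L_{1/4}\setminus L_{\eps}$ is relatively compact in $\om$ for every $\eps>0$.
Let $x=\Psi(y)\in L_{\eps}$ with $\eps\leq1/4$, and let $\delta:=\dist(y,\partial G)$.
We have $\delta\leq s(x)<1/4\leq\dist(y,\partial Q)$, so $\delta$ is attained on the graph of $f$.
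Hence $s(x)\leq\delta+\omega_{f}(\delta)$.
Also $\delta\leq c\rho(x)$, because a segment from $x$ to $\ga$ meets the boundary of $\Psi(G)$. Thus
\begin{equation}
\label{geometry}
s^{2}\leq c\,\kappa(\eps)\rho\quad\text{in }L_{\eps},\qquad
\kappa(\eps):=\sup_{0<t\leq\eps}\frac{(t+\omega_{f}(t))^{2}}{t}\to0\quad\text{as }\eps\to0.
\end{equation}

For $\varphi$ locally Lipschitz on $(0,2\eps]$ and $a\in\{0,1\}$ we have
\begin{equation}
\label{hardy}
\int_{0}^{\eps}t^{2a}|\varphi|^{2}\leq c\int_{0}^{2\eps}t^{2a+2}|\varphi'|^{2}+c\int_{\eps}^{2\eps}t^{2a}|\varphi|^{2},
\end{equation}
with an absolute constant $c$. This is Hardy's inequality for $\varphi$ times a cut-off
that equals $1$ on $(0,\eps)$ and decreases linearly to $0$ at $2\eps$. No condition at $t=0$ is required.
We apply \eqref{hardy} on the vertical segments of the chart, first to $h\circ\Psi$ with $a=0$,
then to $(\nabla h)\circ\Psi$ with $a=1$ and $2\eps$ in place of $\eps$.
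For $\eps\leq1/16$ this yields, together with \eqref{hessian} and \eqref{geometry},
\begin{align*}
\norm{h}_{\Lt(L_{\eps})}
&\leq c\norm{s^{2}\nabla^{2}h}_{\Lt(L_{4\eps})}+c\norm{|h|+|\nabla h|}_{\Lt(L_{4\eps}\setminus L_{\eps})}\\
&\leq c\,\kappa(4\eps)\norm{e}+c\norm{|h|+|\nabla h|}_{\Lt(L_{1/4}\setminus L_{\eps})},
\end{align*}
where $c$ does not depend on $\eps$. The right-hand side is finite, which proves (i).

Let $u_{k}=w_{k}+h_{k}\rightharpoonup0$ in $\sfH(\symna,\om)$.
Then $w_{k}\rightharpoonup0$ in $\Hc^{1}(\om)$, so $w_{k}\to0$ in $\Lt(\om)$.
The harmonic fields $h_{k}$ tend weakly to zero in $\Lt(\om)$, so $h_{k}\to0$ and $\nabla h_{k}\to0$ locally uniformly.
The last estimate shows $\limsup_{k}\norm{h_{k}}_{\Lt(L_{1/4})}\leq c\,\kappa(4\eps)$ for all small $\eps$. This proves (ii).
\end{proof}

To handle the cohomology group in Theorem \ref{theo:transfer} (iv) we admit displacements
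that are not known to be square-integrable. For an admissible pair put
$$\sfV:=\big\{u\in\sfH^{1}_{\mathrm{loc}}(U):u=0\text{ in }\rt\setminus\ol\om,\ \symna u\in\Lts(U)\big\}.$$
Since $\ga$ is a null set, we may identify these fields with their restrictions to $\om$. Then
$$D(\A_{2}^{*})=\sfV\cap\Lt(\om),\qquad R(\A_{2}^{*})\subset\symna\sfV\subset N(\A_{1}^{*}).$$

\begin{lem}[Compatible strains]
\label{lem:venant}
If $(\om,\gat)$ is admissible, then $\symna\sfV$ has finite codimension in $N(\A_{1}^{*})$.
\end{lem}

\begin{proof}
By \eqref{betti} and de Rham's theorem for currents \cite{deRham}, the gradients of distributions on $U$
have codimension $b<\infty$ among the rotation-free vector distributions on $U$.
Below, all potentials are chosen to depend linearly on $M$.

Let $M\in N(\A_{1}^{*})$. Then $\Rot\big((\Rot\widetilde M)^{\top}\big)=0$ in $U$.
If $M$ satisfies $3b$ linear conditions, we have $(\Rot\widetilde M)^{\top}=\nabla a$ for a vector distribution $a$.
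Lemma \ref{lem:formulas} (ii) gives $\dv a=\tr\Rot\widetilde M=0$,
and then Lemma \ref{lem:formulas} (i) gives $\Rot(\widetilde M+\spn a)=0$.
Under $3b$ further linear conditions, $\widetilde M+\spn a=\nabla u$.
Thus $\symna u=\widetilde M$ and $u\in\sfH^{1}_{\mathrm{loc}}(U)$.
On each of the finitely many components of $\rt\setminus\ol\om$ the field $u$ is a rigid motion.
Six more linear conditions per component make it vanish there, and then $u\in\sfV$.
\end{proof}

The next proof pushes $\ol\om$ into $\om$ by diffeomorphisms close to the identity.
For this device on continuous domains, cf.\ Ball and Zarnescu \cite{BZ}.

\begin{lem}[Integrability of displacements]
\label{lem:integrable}
Let $\ga$ be continuous and let \eqref{emb3} be compact.
Then every $u\in\sfH^{1}_{\mathrm{loc}}(\om)$ with $\symna u\in\Lts(\om)$ belongs to $\Lt(\om)$.
\end{lem}

\begin{proof}
Fix a ball $B$ with $\ol B\subset\om$. A rigid motion that vanishes on $B$ is zero.
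Hence compactness of \eqref{emb3} and the usual contradiction argument give
\begin{equation}
\label{kp}
\norm{v}\leq c\big(\norm{\symna v}+\norm{v}_{\Lt(B)}\big)\qquad\text{for all }v\in\sfH(\symna,\om).
\end{equation}
Choose affine charts $\Psi_{1},\dots,\Psi_{n}$ and functions $0\leq\varphi_{\ell}\in\Cc(\Psi_{\ell}(Q))$
with $\sum_{\ell}\varphi_{\ell}>0$ on $\ga$. Put
$$\Theta_{\ell}(x):=x+\eps\varphi_{\ell}(x)\,\partial_{3}\Psi_{\ell},\qquad\Theta:=\Theta_{n}\circ\dots\circ\Theta_{1}.$$
For small $\eps>0$ these maps are diffeomorphisms of $\rt$, and $\Theta$ tends to the identity in $\mathsf{C}^{2}$ as $\eps\to0$.
Each $\Theta_{\ell}$ maps $\om$ into $\om$. It moves the points of $\ga$ with $\varphi_{\ell}>0$ into $\om$
and fixes the other points of $\ga$. Hence $\Theta(\ol\om)\subset\om$, and
$$u_{\eps}:=(\nabla\Theta)^{\top}(u\circ\Theta)\in\sfH^{1}(\om).$$
With $e:=\symna u$, and with $\Theta^{k}$ denoting the components of $\Theta$, the chain rule gives
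$$\symna u_{\eps}=(\nabla\Theta)^{\top}(e\circ\Theta)\nabla\Theta+\sum_{k=1}^{3}(u_{k}\circ\Theta)\nabla^{2}\Theta^{k}.$$
So $\norm{\symna u_{\eps}}\leq c\norm{e}+c\eps\norm{u_{\eps}}$. Moreover, $\norm{u_{\eps}}_{\Lt(B)}$ stays bounded as $\eps\to0$.
Inserting $u_{\eps}$ into \eqref{kp} and absorbing the term $c\eps\norm{u_{\eps}}$, we find that $\norm{u_{\eps}}$ is bounded.
Hence so is $\norm{u}_{\Lt(\Theta(\om))}$.
Every point of $\om$ lies in $\Theta(\om)$ for all small $\eps$, and Fatou's lemma concludes the proof.
\end{proof}

\subsection{Compact Embeddings}
\label{ssec:main}

\begin{theo}[Compact embeddings with mixed boundary conditions]
\label{theo:mixed}
Let $(\om,\gat)$ be admissible.
\begin{itemize}
\item[\bf(i)]
\eqref{E1} is compact if and only if \eqref{K1} is compact.
This is the case if all points of $\ga\setminus\gat$ are subcritical.
\item[\bf(ii)]
\eqref{E2} is compact if and only if \eqref{K2} is compact and $D(\A_{2}^{*})$ has finite codimension in $\sfV$.
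This is the case if all points of $\ol{\gat}$ are subcritical.
\end{itemize}
In particular, both embeddings are compact for weak Lipschitz domains with weak Lipschitz interface.
\end{theo}

\begin{proof}
By Theorem \ref{theo:maxwell} we may apply Theorem \ref{theo:transfer}.

(i) The equivalence is Theorem \ref{theo:transfer} (iii).
For the second claim it suffices to find, for each $x_{0}\in\ol\om$, a neighbourhood $W$
such that $D(\A_{0})\to\Lt(\om\cap W)$ is compact.
For $x_{0}\in\ga\setminus\gat$ this is Lemma \ref{lem:korn} (ii).
For $x_{0}\in\om\cup\gat$ choose $\chi\in\Cc(\rt)$ with $\chi=1$ near $x_{0}$ and $\supp\chi\cap\ga\subset\gat$.
Multiplication by $\chi$ maps test fields into $\Cc(\om)$.
By Korn's first inequality it maps $D(\A_{0})$ boundedly into $\Hc^{1}(\om)$, and Rellich's theorem applies.

(ii) Suppose that \eqref{K2} is compact. Then $R(\A_{2}^{*})$ is closed, and
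$$N(\A_{2})\cap N(\A_{1}^{*})\cong N(\A_{1}^{*})/R(\A_{2}^{*}).$$
The kernel of $\symna$ in $\sfV$ consists of rigid motions of $\om$ and thus lies in $D(\A_{2}^{*})$. Hence
$$\symna\sfV/R(\A_{2}^{*})\cong\sfV/D(\A_{2}^{*}).$$
The equivalence now follows from Lemma \ref{lem:venant} and Theorem \ref{theo:transfer} (iv).

Finally, let all points of $\ol{\gat}$ be subcritical.
By Lemma \ref{lem:korn}, each of them has a neighbourhood on which the fields of $\sfV$ are square-integrable
and on which bounded subsets of $D(\A_{2}^{*})$ are relatively compact in $\Lt$.
The same is true for every $x_{0}\in\ol\om\cap U$.
Indeed, $\sfV\subset\sfH^{1}_{\mathrm{loc}}(U)$, and for $\chi\in\Cc(U)$ the map $u\mapsto\chi\widetilde u$
is bounded from $D(\A_{2}^{*})$ to $\sfH^{1}(\rt)$ by Korn's first inequality.
A finite covering of $\ol\om$ shows that $\sfV=D(\A_{2}^{*})$ and that \eqref{K2} is compact.
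\end{proof}

For the boundary conditions of \cite{PZ} the codimension condition can be removed.

\begin{theo}[Compact embeddings on continuous domains]
\label{theo:full}
Let $\ga$ be continuous.
\begin{itemize}
\item[\bf(i)]
$\Hc_{\bbS}(\inc,\om)\cap\sfH_{\bbS}(\Div,\om)\cpt\Lts(\om)$ is compact.
\item[\bf(ii)]
$\Hc_{\bbS}(\Div,\om)\cap\sfH_{\bbS}(\inc,\om)\cpt\Lts(\om)$ is compact
if and only if $\sfH(\symna,\om)\cpt\Lt(\om)$ is compact.
\item[\bf(iii)]
Given a modulus $\omega$, the embeddings in {\rm(ii)} are compact for all bounded domains whose boundary has modulus $\omega$
if and only if $\omega(t)=o(\sqrt t)$ as $t\to0$.
\end{itemize}
\end{theo}

\begin{proof}
Take $\gat=\ga$ in Theorem \ref{theo:mixed}. Since $\ga\setminus\gat$ is empty, (i) follows.
If \eqref{K2} is compact, then $\sfV=D(\A_{2}^{*})$ by Lemma \ref{lem:integrable}, which gives (ii).
If $\omega(t)=o(\sqrt t)$, then all boundary points are subcritical, which gives one half of (iii).
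The other half is Example \ref{ex:spikes} below.
\end{proof}

In higher Sobolev order the geometry plays no role.

\begin{theo}[Compact embeddings of higher order]
\label{theo:higher}
Let $\om\subset\rt$ be any bounded open set and let $m\geq1$. Then
$$\big\{M\in\Hc^{m}_{\bbS}(\om):\inc M\in\sfH^{m-1}(\om),\ \Div M\in\sfH^{m}(\om)\big\}\cpt\Hc^{m}_{\bbS}(\om)$$
is compact.
\end{theo}

\begin{proof}
Let $M$ belong to the space on the left with $m=1$.
By density, Lemma \ref{lem:formulas} (iv) holds on $\Hc^{1}_{\bbS}(\om)$
if its first term on the right is read as the duality between $\sfH^{-1}(\om)$ and $\Hc^{1}(\om)$.
For our $M$ this duality is an $\Lt$ product, and $\norm{\Div M}^{2}=-\scp{\nabla\Div M}{M}$. With \eqref{Xi} we get
$$\norm{\nabla M}^{2}\leq\big(4\norm{\inc M}+3\norm{\nabla\Div M}\big)\norm{M}.$$
For general $m$, a bounded sequence has a subsequence $(M_{k})$ that converges in $\sfH^{m-1}(\om)$,
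by Rellich's theorem for $\Hc^{m}(\om)$.
The last inequality, applied to $\partial^{\alpha}(M_{k}-M_{l})$ with $|\alpha|=m-1$,
shows that $(M_{k})$ is a Cauchy sequence in $\sfH^{m}(\om)$.
\end{proof}

For $m\geq1$ the space in Theorem \ref{theo:higher} contains, with continuous inclusion,
each of the spaces of tensor fields in \cite[Theorems 4.11 and 4.13]{PZ}.
We close this subsection with the usual consequences.
They follow from Lemma \ref{lem:fa} and Theorems \ref{theo:maxwell}, \ref{theo:transfer}, and \ref{theo:mixed}.

\begin{cor}[Mini FA-ToolBox]
Let $(\om,\gat)$ be admissible.
\begin{itemize}
\item[\bf(i)]
The ranges of $\A_{1}$ and $\A_{1}^{*}$ are closed, the space $\mathcal{N}_{1}:=N(\A_{1})\cap N(\A_{0}^{*})$ is finite-dimensional, and
$$\norm{M}\leq c_{\A_{1}}\norm{\inc M}\qquad\text{for all }
M\in\big(D(\A_{1})\cap R(\A_{1}^{*})\big)\cup\big(D(\A_{1}^{*})\cap R(\A_{1})\big).$$
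\item[\bf(ii)]
If all points of $\ga$ are subcritical, then all ranges are closed and all reduced operators have compact inverses.
The space $\mathcal{N}_{2}:=N(\A_{2})\cap N(\A_{1}^{*})$ is finite-dimensional, and
$$\Lts(\om)=R(\A_{0})\oplus\mathcal{N}_{1}\oplus R(\A_{1}^{*})=R(\A_{1})\oplus\mathcal{N}_{2}\oplus R(\A_{2}^{*}).$$
\end{itemize}
\end{cor}

\subsection{Sharpness}
\label{ssec:sharp}

The first example uses the classical bending displacement of a thin rod.
For $\eta\in\Cc(\reals)$ and $a\in\reals$,
\begin{equation}
\label{bend}
u:=\big(\eta(x_{3}),\,0,\,-(x_{1}-a)\eta'(x_{3})\big)\qquad\text{has}\qquad
\symna u=-(x_{1}-a)\eta''(x_{3})\,e_{3}\otimes e_{3}.
\end{equation}

\begin{ex}[The condition $o(\sqrt t)$ is optimal]
\label{ex:spikes}
\upshape
Suppose that $\omega(t)$ is not $o(\sqrt t)$.
Then there are $\gamma>0$ and $r_{j}\to0$ with $s_{j}:=\gamma\sqrt{r_{j}}\leq\omega(r_{j})$.
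After passing to a subsequence we can choose points $a_{j}\to0$ such that the closed discs
$\ol{B(a_{j},r_{j})}\subset\frac12Q'$ are pairwise disjoint. Put
$$f_{j}(x'):=s_{j}\max\{1-|x'-a_{j}|/r_{j},\,0\},\qquad
\om:=\big\{x:x'\in Q',\ -\sup\nolimits_{j}f_{j}(x')<x_{3}<1\big\}.$$
By concavity of $\omega$, the modulus of continuity of $f_{j}$ is at most $s_{j}\min\{t/r_{j},1\}\leq\omega(t)$.
Hence $\ga$ has modulus $\omega$.
The set $\om\cap\{x_{3}<0\}$ is the disjoint union of cones $C_{j}$ of radius $r_{j}$ and height $s_{j}$.

Fix $0\neq\eta_{0}\in\Cc(-1,0)$. On $C_{j}$ define $u_{j}$ by \eqref{bend}, with $\eta(t)=\eta_{0}(t/s_{j})$
and with $a$ the first coordinate of $a_{j}$. Put $u_{j}:=0$ on the rest of $\om$.
Then $u_{j}$ is the restriction of a field in $\Cc(\rt)$, and scaling gives
$$\norm{u_{j}}^{2}\geq c|C_{j}|,\qquad
\norm{\symna u_{j}}^{2}\leq c\,r_{j}^{2}s_{j}^{-4}|C_{j}|=c\,\gamma^{-4}|C_{j}|.$$
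So $(u_{j}/\norm{u_{j}})$ is orthonormal in $\Lt(\om)$ and bounded in $\sfH(\symna,\om)$.
Thus \eqref{emb3} is not compact, and by Theorem \ref{theo:mixed} neither is \eqref{emb2}.
For $\gat=\emptyset$ the same sequence shows that \eqref{K1}, and hence \eqref{E1}, is not compact.
\end{ex}

\begin{rem}[Cusps and regular decompositions]
\label{rem:cusp}
\upshape
Let $\om=\{|x'|<x_{3}^{\alpha},\ 0<x_{3}<1\}$ with $\alpha>1$. Its boundary has modulus $t^{1/\alpha}$.
Take \eqref{bend} with $a=0$ and $\eta(t)=\eta_{0}(-t/s)$, where $\eta_{0}$ is as above and $s\to0$. Then
$$\norm{\symna u}\leq c\,s^{\alpha-2}\norm{u},\qquad\norm{\nabla u}\geq c\,s^{-1}\norm{u}.$$
So \eqref{emb1} is compact for every $\alpha$, while \eqref{emb2} is compact if and only if $\alpha<2$.

These estimates and the closed graph theorem also show that $\sfH(\symna,\om)\neq\sfH^{1}(\om)$ for every $\alpha>1$.
Therefore the decomposition $\sfH_{\bbS}(\inc,\om)=\sfH^{2}_{\bbS}(\om)+\symna\sfH^{1}(\om)$ of \cite{PZ} fails on $\om$.
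If it held, every $u\in\sfH(\symna,\om)$ would admit $v\in\sfH^{1}(\om)$ with $\symna(u-v)\in\sfH^{2}(\om)$.
Lemma \ref{lem:formulas} (iii) would give $\nabla^{2}(u-v)\in\Lt(\om)$,
and \eqref{hardy} in charts would give $\nabla(u-v)\in\Lt(\om)$, that is, $u\in\sfH^{1}(\om)$.
\end{rem}

\begin{ex}[Trivial topology does not suffice]
\label{ex:hooks}
\upshape
For $0<\sigma<1$ consider the hook
$$K_{\sigma}:=\big([0,1]^{2}\times[0,3]\big)\cup\big([0,3]\times[0,1]\times[2,3]\big)\cup\big([2,3]\times[0,1]\times[\sigma,3]\big).$$
Its first leg stands on the plane $x_{3}=0$, and its second leg ends at height $\sigma$ above it.
Choose points $a_{j}$ in this plane and $r_{j}\to0$ such that the boxes $a_{j}+r_{j}([-1,4]^{2}\times[0,4])$
are pairwise disjoint, lie in $\frac12Q$, and shrink to the origin. With $\sigma_{j}:=r_{j}^{4}$ put
$$\om:=\big(Q'\times(0,1)\big)\setminus\bigcup_{j}(a_{j}+r_{j}K_{\sigma_{j}}).$$
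Straightening each hook inside its box shows that $\ol\om$ is homeomorphic to a closed ball.
We claim that \eqref{emb1} is not compact.

We work first in the unscaled box. Let $\theta\in\Cc\big((1,4)\times(-1,2)\big)$ equal $1$ near $[2,3]\times[0,1]$.
Let $g$ and $\chi$ be smooth on $\reals$, with $g=0$ near $(-\infty,0]$, $g=1$ near $[1,\infty)$,
$\chi=1$ on $(-\infty,1]$, and $\chi=0$ on $[3/2,\infty)$. Put
$$M:=\chi(x_{3})\symna\big(\theta(x')g(x_{3}/\sigma)e_{3}\big).$$
Then $M$ has compact support in $\{x_{3}>0\}\setminus K_{\sigma}$, and $\norm{M}\leq c\,\sigma^{-1/2}$.
The field $\inc M$ vanishes for $x_{3}<1$ and does not depend on $\sigma$.
Next let $\psi\in\Cc\big((2,3)\times(0,1)\big)$ have integral $1$.
Put $T:=\psi(x')\,e_{3}\otimes e_{3}$ for $0<x_{3}<\sigma$ and $T:=0$ otherwise.
In $\{x_{3}>0\}\setminus K_{\sigma}$ the field $T$ is smooth and $\Div T=0$.
Moreover, $\scp{M}{T}=1$ and $\norm{T}=c\,\sigma^{1/2}$, so that also $\norm{M}\geq c\,\sigma^{-1/2}$.

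Scale these fields to the $j$th box and normalise them. With $\gat=\ga$ we obtain
$M_{j}\in\Cc(\om)$ with disjoint supports and $T_{j}\in N(\A_{0}^{*})$ such that
$$\norm{M_{j}}=\norm{T_{j}}=1,\qquad\scp{M_{j}}{T_{j}}\geq c>0,\qquad
\norm{\inc M_{j}}\leq c\,r_{j}^{-2}\sigma_{j}^{1/2}=c.$$
Let $M_{j}'$ be the orthogonal projection of $M_{j}$ onto $N(\A_{0}^{*})$.
Then $M_{j}-M_{j}'\in\ol{R(\A_{0})}\subset N(\A_{1})$, so $(M_{j}')$ is bounded in $D(\A_{1})\cap D(\A_{0}^{*})$.
It tends weakly to zero, but $\norm{M_{j}'}\geq\scp{M_{j}}{T_{j}}\geq c$. This proves the claim.
Since \eqref{K1} is always compact for $\gat=\ga$, the hypothesis \eqref{M} cannot be dropped from Theorem \ref{theo:transfer}.
\end{ex}

\begin{rem}[Open points]
\upshape
We do not know whether the codimension condition in Theorem \ref{theo:mixed} (ii) follows from the compactness of \eqref{K2}
for every admissible pair, as it does in Theorem \ref{theo:full}.
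We also make no claim that strong and weak boundary conditions coincide for admissible pairs.
None of the proofs above uses such a density statement.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ADL}
G.~Acosta, R.~G.~Dur\'an, and A.~L.~Lombardi.
Weighted Poincar\'e and Korn inequalities for H\"older $\alpha$ domains.
\emph{Math. Methods Appl. Sci.}, 29:387--400, 2006.

\bibitem{AH}
D.~N.~Arnold and K.~Hu.
Complexes from complexes.
\emph{Found. Comput. Math.}, 21:1739--1774, 2021.

\bibitem{BZ}
J.~M.~Ball and A.~Zarnescu.
Partial regularity and smooth topology-preserving approximations of rough domains.
\emph{Calc. Var. Partial Differential Equations}, 56, 2017.

\bibitem{BPS}
S.~Bauer, D.~Pauly, and M.~Schomburg.
The Maxwell compactness property in bounded weak Lipschitz domains with mixed boundary conditions.
\emph{SIAM J. Math. Anal.}, 48:2912--2943, 2016.

\bibitem{deRham}
G.~de Rham.
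\emph{Differentiable Manifolds}. Springer, 1984.

\bibitem{Hatcher}
A.~Hatcher.
\emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem{Jochmann}
F.~Jochmann.
A compactness result for vector fields with divergence and curl in $L^{q}(\Omega)$ involving mixed boundary conditions.
\emph{Appl. Anal.}, 66:189--203, 1997.

\bibitem{KO}
V.~A.~Kondratiev and O.~A.~Oleinik.
On Korn's inequalities.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 308:483--487, 1989.

\bibitem{LSW}
Y.-S.~Lim, T.~Sprekeler, and M.~Waurick.
Revisiting Picard's proof of the Picard--Weber--Weck selection theorem.
arXiv:2608.31054, 2026.

\bibitem{PS1}
D.~Pauly and M.~Schomburg.
Hilbert complexes with mixed boundary conditions -- Part 1: De Rham complex.
arXiv:2106.03448, 2021.

\bibitem{PS2}
D.~Pauly and M.~Schomburg.
Hilbert complexes with mixed boundary conditions -- Part 2: Elasticity complex.
arXiv:2108.10792, 2021.

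\bibitem{PZ}
D.~Pauly and W.~Zulehner.
The elasticity complex: compact embeddings and regular decompositions.
arXiv:2001.11007, 2020.

\bibitem{Picard}
R.~Picard.
An elementary proof for a compact imbedding result in generalized electromagnetic theory.
\emph{Math. Z.}, 187:151--164, 1984.

\bibitem{PWW}
R.~Picard, N.~Weck, and K.-J.~Witsch.
Time-harmonic Maxwell equations in the exterior of perfectly conducting, irregular obstacles.
\emph{Analysis (Munich)}, 21:231--263, 2001.

\bibitem{Weber}
C.~Weber.
A local compactness theorem for Maxwell's equations.
\emph{Math. Methods Appl. Sci.}, 2:12--25, 1980.

\bibitem{Weck74}
N.~Weck.
Maxwell's boundary value problem on Riemannian manifolds with nonsmooth boundaries.
\emph{J. Math. Anal. Appl.}, 46:410--437, 1974.

\bibitem{Weck94}
N.~Weck.
Local compactness for linear elasticity in irregular domains.
\emph{Math. Methods Appl. Sci.}, 17:107--113, 1994.

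\bibitem{Witsch}
K.-J.~Witsch.
A remark on a compactness result in electromagnetic theory.
\emph{Math. Methods Appl. Sci.}, 16:123--129, 1993.

\end{thebibliography}

\appendix

\section{Some Formulas}
\label{app}

\begin{lem}
\label{lem:formulas}
Let $u$ be a vector distribution, $e:=\symna u$, and let $M$ be a symmetric tensor distribution.
\begin{itemize}
\item[\bf(i)]
$\Rot\spn u=(\dv u)I-(\nabla u)^{\top}$.
\item[\bf(ii)]
$\tr\Rot M=0$, and $\inc M$ is symmetric.
\item[\bf(iii)]
$\partial_{i}\partial_{j}u_{k}=\partial_{i}e_{jk}+\partial_{j}e_{ik}-\partial_{k}e_{ij}$ and $\Delta u=2\Div e-\nabla\tr e$.
\item[\bf(iv)]
If $M\in\Cc(\om)$, then $\norm{\nabla M}^{2}\leq2\scp{\inc M}{\Xi M}+3\norm{\Div M}^{2}$.
\end{itemize}
\end{lem}

\begin{proof}
Items (i) and (ii) are in \cite[Lemma A.1]{PZ}, and (iii) follows by inserting the definition of $e$.

For (iv) take Fourier transforms. For $\xi\neq0$ put
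$$n:=\xi/|\xi|,\qquad\Pi:=I-n\otimes n,\qquad T:=\Pi\widehat M\Pi,\qquad\mu:=n\cdot\widehat Mn.$$
The transform of $\inc M$ is $(\spn\xi)\widehat M\spn\xi=|\xi|^{2}\big(T-(\tr T)\Pi\big)$.
Since $\tr\widehat M=\tr T+\mu$ and $|\tr T|\leq\sqrt2\,|T|$, we get
$$X:=\operatorname{Re}\Big(\big(T-(\tr T)\Pi\big):\ol{\Xi\widehat M}\Big)
=|T|^{2}+\operatorname{Re}(\ol\mu\tr T)\geq\tfrac12|T|^{2}-|\mu|^{2}.$$
Together with $|\mu|\leq|\widehat Mn|$ this gives
$$|\widehat M|^{2}=|T|^{2}+2|\widehat Mn|^{2}-|\mu|^{2}\leq2X+3|\widehat Mn|^{2}.$$
Multiplying by $|\xi|^{2}$ and integrating proves (iv).
\end{proof}

\end{document}
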